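# Weak multiplier bimonoids without regularity or fullness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böhm, Gómez-Torrecillas and Lack proved that the base object of a regular weak multiplier bimonoid is a coseparable comonoid, and that the modules over the bimonoid form a monoidal category. Both theorems assume a non-degeneracy condition that replaces fullness of the comultiplication. We prove the first theorem without this condition and without regularity. We extend the second to non-regular bimonoids, and show that the condition is automatic in closed categories with the standard class of test objects and in Hilbert spaces. Over a field, we deduce that every weak multiplier bialgebra is full and has monoidal categories of modules. Two examples show that the improvements are strict.

## 1. Known and new results

### Setting

Let $\mathsf C$ be a braided monoidal category, treated as strict, with unit $I$ and braiding $c$. We assume that coequalizers exist and are preserved by the tensor product. In particular, idempotents split.

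As in [1], juxtaposition denotes the tensor product, a dot denotes composition, and $1$ is an identity morphism. The *mirror* of a formula reverses the order of all tensor factors and keeps $c$.

Fix a class $\mathcal Y$ of objects that contains $I$ and is closed under tensor products and retracts. A morphism $\nu:ZV\to W$ is *left non-degenerate* if $g\mapsto \nu1.1g$ is injective on $\mathsf C(X,VY)$ for all $X$ and all $Y\in\mathcal Y$. *Right non-degeneracy* is the mirror notion. As in [1], $\nu:VZ\to W$ is right non-degenerate exactly when $\nu.c$ is left non-degenerate, because
$$(\nu.c)1.1(c^{-1}.g)=c^{-1}.1\nu.g1.c .$$

A *cover* is a finite composite of regular epimorphisms. A morphism $q$ is *dominant* if $q.u$ is a cover for some $u$. Both classes consist of epimorphisms and are stable under tensoring with an object.

**Definition 1.1.** Let $A\in\mathcal Y$, let $t,t',e,e':A^2\to A^2$, and let $j:A\to I$. Put
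$$m=j1.t,\qquad m_2=mm.1c1,\qquad \lambda=j1.e,\qquad \rho=1j.e,$$
$$d=m1.1c.t1.1c^{-1},\qquad d'=1m.c1.1t'.c^{-1}1 .$$
We call $A$ a *weak multiplier bimonoid* if $m$ is associative, is a cover, is non-degenerate on both sides, and the following hold.

- **(W1)** $1j.t'=m$, $\ m1.1t=1m.t'1$, $\ t'1.1t=1t.t'1$, $\ t.m1=d.1t$.
- **(W2)** $e.e=e$, $\ e'.e'=e'$, $\ m_2.11e=m_2.e'11$, $\ e.t=t$, $\ d.1e=d$.
- **(W3)** $e1.1t=1t.e1$, $\ 1e.t1.1c=t1.1c.e1$, $\ 1e'.t'1=t'1.1e'$, $\ e'1.1t'.c1=1t'.c1.1e'$.
- **(W4)** $j1.d=m.1\lambda$, $\ 1j.d=m.1\rho$.

Over a field, $t(x\otimes y)=\Delta(x)(1\otimes y)$ and $t'(x\otimes y)=(x\otimes1)\Delta(y)$. The maps $e,e'$ are left and right multiplication by the canonical idempotent $E$, and $j$ is the counit.

A *regular* weak multiplier bimonoid $(t_1,t_2,t_3,t_4,e_1,e_2,j)$ of [1] satisfies these identities with $(t,t',e,e')=(t_1,t_2,e_1,e_2)$. They are equations (2.3), (2.4), (2.10), (2.15) and (2.18) of [1], Axioms II–VIII for $t_1$, and Axioms II, V and VI for $t_2$. We do not require $t_3$ or $t_4$ to exist.

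A *module* is an object $V\in\mathcal Y$ with an associative action $AV\to V$ that is a left non-degenerate cover. When regular epimorphisms compose, this is the definition in [1].

The *base object* is the coequalizer $p:A\to L$ of $\lambda$ and $\rho$. Section 4 provides morphisms
$$n:LA\to A,\quad n.p1=\lambda,\qquad\qquad \xi:AL\to L,\quad \xi.1p=p.m .$$
Split the idempotents as $e=\iota_e.\pi_e$ and $e'=\iota_{e'}.\pi_{e'}$. Put $\hat d=\pi_e.d$ and $\hat d'=\pi_{e'}.d'$.

### Previous results

Böhm, Gómez-Torrecillas and Lack [1] assume $L\in\mathcal Y$ and the following.

- **(H1)** $A$ is regular.
- **(H2)** Regular epimorphisms in $\mathsf C$ are closed under composition.
- **(H3)** $n$ is right non-degenerate.

They prove that $L$ is a coseparable comonoid [1, Theorem 3.4]. If moreover $\hat d$ and $\hat d'$ are regular epimorphisms, they prove that the modules form a monoidal category with a strict monoidal functor to $L$-bicomodules [1, Theorem 4.12].

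Over a field, Böhm, Gómez-Torrecillas and López-Centella had proved these conclusions for regular weak multiplier bialgebras with full comultiplication [2, Theorems 4.7 and 5.6]. Fullness is also assumed in Böhm's theory of comodules [3] and in the Larson–Sweedler theorem of Kahng and Van Daele [4]. Van Daele and Wang remark that it is unclear whether a counit forces fullness [5, §1]. In the non-weak case, Van Daele derives fullness from faithful integrals [6].

### New results

We use three conditions on $A$ and one on the pair $(\mathsf C,\mathcal Y)$.

- **(D)** $\hat d$ is a cover, and $\hat d'1_X$ is an epimorphism for every $X$.
- **(N)** $\xi$ is left non-degenerate.
- **(R)** $\rho$ is dominant.
- **(F)** Every morphism $\nu:ZV\to W$ factors as $\nu'.1h$ with $\nu':ZV'\to W$ left non-degenerate.

**Theorem A.** *Let $A$ be a weak multiplier bimonoid with $L\in\mathcal Y$.*

**(a)** *$L$ is a coseparable comonoid. More precisely, there are a comonoid structure $(\delta,\varepsilon)$ and an associative multiplication $\mu$ on $L$ such that $n$ is an associative action and*
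$$\mu.pp=p.\lambda,\quad \delta.p.m=pp.t,\quad\varepsilon.p=j,\quad \mu.\delta=1,\quad \mu1.1\delta=\delta.\mu=1\mu.\delta1 .$$

**(b)** *Condition (F) implies (N). For regular $A$, condition (N) is equivalent to (H3).*

**(c)** *Condition (R) holds if $A$ is regular. It also holds if $\mathcal Y$ contains all objects and every epimorphism is regular.*

**(d)** *If (D), (N) and (R) hold, then the modules form a monoidal category with unit $(L,\xi)$. It has a strict monoidal functor to $L$-bicomodules that preserves underlying objects and morphisms.*

Theorem A contains both theorems of [1]. Part (a) removes all of (H1)–(H3) from the first. Like that theorem, it uses non-degeneracy of $m$ only for $Y\in\{I,A,A^2,L\}$.

Condition (F) holds for Hilbert spaces, and in every closed category with the class $\mathcal Y$ of [1, §6.2]; see Lemma 5.2. That class contains all group-graded vector spaces, all locally projective modules over a commutative ring, and all complete bornological spaces with the approximation property. Thus (H3) is redundant for each of these choices of $(\mathsf C,\mathcal Y)$. It is not redundant for an arbitrary class $\mathcal Y$; see Example 8.1.

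Over a field, no additional hypothesis remains.

**Theorem B.** *Let $A$ be any weak multiplier bialgebra over a field in the sense of [2, Definition 2.1], regular or not. Then $j1.t'$ and $1j.t$ are surjective, so the comultiplication is left and right full. The base $L$ is a coseparable coalgebra. The idempotent non-degenerate left modules form a monoidal category with a strict monoidal functor to $L$-bicomodules. The mirror statement holds for right modules.*

In particular, fullness can be deleted from the hypotheses of the results on weak multiplier bialgebras in [2, 3, 4]. Example 8.2 shows that non-regular weak multiplier bialgebras exist.

**Credit for methods.** Extending multipliers to non-degenerate modules is standard [1, 7]. Several identities in Section 4 are versions of identities in [1, 2]. Reading the base structure off a forgetful functor follows Szlachányi [8]. The notation of Section 2 is that of R. J. Wood's locally graded categories.

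## 2. Families and covers

A *family* $f:V\rightsquigarrow W$ with parameter $X$ is a morphism $XV\to W$. Ordinary morphisms are families with parameter $I$. Define composition, tensor product and change of parameter by
$$f*g=f.1g,\qquad f\boxtimes g=fg.1c1,\qquad f[h]=f.h1 .$$
In $f\boxtimes g$, the braiding moves the parameter of $g$ past the source of $f$.

Naturality and the hexagon identities show that $*$ and $\boxtimes$ are associative and that
$$f[h]*g[k]=(f*g)[hk],\qquad f[h]\boxtimes g[k]=(f\boxtimes g)[hk],$$
$$(f\boxtimes g)*(f'\boxtimes g')=\big((f*f')\boxtimes(g*g')\big)[1c1],\tag{2.1}$$
$$c*(f\boxtimes 1)=(1\boxtimes f)*c .\tag{2.2}$$
The braiding in (2.1) exchanges the parameters of $g$ and $f'$. It disappears if either is an ordinary morphism. We use these rules without comment.

A family that is dominant as a morphism can be cancelled on the right of $*$. Call a family *monic* if it can be cancelled on the left.

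Left non-degeneracy of $f$ says that $f\boxtimes1_Y$ is monic for all $Y\in\mathcal Y$. By (2.2), the families $1_Y\boxtimes f\boxtimes1_{Y'}$ with $Y,Y'\in\mathcal Y$ are then monic too. Since $f\boxtimes g=(f\boxtimes1)*(1\boxtimes g)$, left non-degenerate families between objects of $\mathcal Y$ are closed under $\boxtimes$.

In particular, $m_2=m\boxtimes m$ and $m_3=m\boxtimes m\boxtimes m$ are left non-degenerate. Each is its own mirror, so they are also right non-degenerate.

**Lemma 2.1.** *If $g.f$ is a cover and $f$ is epic, then $g$ is a cover.*

*Proof.* Induct on the number of regular epimorphisms composing $g.f$. If $g.f$ is invertible, so are $f$ and $g$. Otherwise write $g.f=q'.q$, where $q$ is the coequalizer of $x,y$ and $q'$ is a shorter composite.

Let $\bar q$ be the coequalizer of $f.x$ and $f.y$. Then $g=g'.\bar q$ and $\bar q.f=f'.q$ for some $g',f'$. The morphism $f'$ is epic and $g'.f'=q'$, so $g'$ is a cover. ∎

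**Lemma 2.2 (descent).** *Let $\nu$ be a monic family, let $q$ be dominant, and suppose $\nu.1f=k.1q$. Then $f=f'.q$ for a unique $f'$, and $\nu.1f'=k$. The mirror statement also holds.*

*Proof.* If $q$ is the coequalizer of $x,y$, cancelling $\nu$ gives $f.x=f.y$. This yields $f'$, and $\nu.1f'=k$ because $1q$ is epic. Iteration treats covers.

If $q.u$ is a cover, apply this case to $q.u$ and $f.u$. We obtain $f'$ with $\nu.1f'=k$, and cancelling $\nu$ gives $f'.q=f$. ∎

## 3. Operators on tensor products of modules

The actions of modules $U,V,W$ are denoted $u,v,w$ and regarded as families with parameter $A$.

**Proposition 3.1.** *Put $a=v\boxtimes w$. There are a unique morphism $s=s_{V,W}:VW\to VW$ and a unique family $b=b_{V,W}:VW\rightsquigarrow VW$ with parameter $A$ such that*
$$s*a=a[e],\quad a*s=a[e'],\qquad b*(1\boxtimes w)=a[t],\quad (v\boxtimes1)*b=a[t'].\tag{3.1}$$
*They are natural in module maps and satisfy*
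$$b*a=a[d],\quad a*b=a[d'],\quad s.s=s,\quad s*b=b=b*s,\quad b*b=b[m].\tag{3.2}$$
*Moreover, $s_{A,A}=e$ and $b_{A,A}=d$.*

*Proof.* The families $a$, $v\boxtimes1$ and $1\boxtimes w$ are monic covers. By (W2) and (W1),
$$a*a[e]=a[m_2.11e]=a[m_2.e'11]=a[e']*a,$$
$$(v\boxtimes1)*a[t]=a[m1.1t]=a[1m.t'1]=a[t']*(1\boxtimes w).$$
Descent gives $s$ and $b$. Each equation in (3.1) determines its operator, and cancelling the covers gives naturality.

By (2.1), $a=\big((1\boxtimes w)*(v\boxtimes1)\big)[c^{-1}]$. Hence
$$b*a=\big(a[t]*(v\boxtimes1)\big)[1c^{-1}]=a[d],\qquad a*b=\big((1\boxtimes w)*a[t']\big)[c^{-1}1]=a[d'].$$
After composition with $a$ on the right, $s.s=s$ and $b*s=b$ follow from $e.e=e$ and $d.1e=d$. After composition with $1\boxtimes w$ on the right, $s*b=b$ and $b*b=b[m]$ follow from $e.t=t$ and $d.1t=t.m1$.

Finally, (W2) says that $m_2*e=m_2[e']$, so $s_{A,A}=e$. Associativity and (W1) give
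$$m1.1d=m1.1c.m11.1t1.11c^{-1}=m1.1c.1m1.11c^{-1}.t'11=m_2[t'],$$
so $b_{A,A}=d$. ∎

In particular, $e.d=d$.

For $Y\in\mathcal Y$, the objects $WY$ and $YV$ are modules through $w\boxtimes1$ and $1\boxtimes v$. Uniqueness gives
$$s_{V,WY}=s\boxtimes1,\quad b_{V,WY}=b\boxtimes1,\quad s_{YV,W}=1\boxtimes s,\quad b_{YV,W}=1\boxtimes b.\tag{3.3}$$

**Lemma 3.2.** *On $UVW$ we have*
$$(s\boxtimes1)*(u\boxtimes b)=(u\boxtimes b)[e],\qquad (1\boxtimes s)*(b\boxtimes w)=(b\boxtimes w)[e],\tag{3.4}$$
$$(b\boxtimes w)*(1\boxtimes s)=(b\boxtimes w)[e'],\qquad (u\boxtimes b)*(s\boxtimes1)=(u\boxtimes b)[e'].\tag{3.5}$$

*Proof.* Put $a_3=u\boxtimes v\boxtimes w$. Compose the two equations in (3.4) on the right with the covers $1\boxtimes1\boxtimes w$ and $1\boxtimes v\boxtimes1$, respectively. By (3.1), they become
$$a_3[e1.1t]=a_3[1t.e1],\qquad a_3[1e.t1.1c]=a_3[t1.1c.e1].$$
Compose those in (3.5) on the left with the monic families $u\boxtimes1\boxtimes1$ and $1\boxtimes v\boxtimes1$. They become
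$$a_3[1e'.t'1]=a_3[t'1.1e'],\qquad a_3[e'1.1t'.c1]=a_3[1t'.c1.1e'].$$
All four hold by (W3). ∎

## 4. The base object

**Lemma 4.1.** *For $\kappa\in\{\lambda,\rho\}$,*
$$e.\kappa1=\kappa1.1e,\qquad e.1\kappa=1\kappa.e1.\tag{4.1}$$
*Moreover,*
$$\lambda.t=m,\qquad \lambda1.1t=t.\lambda1,\qquad \rho1.1t=1m.e1=e.1m,\tag{4.2}$$
$$e1.1e=1e.e1,\qquad e.\rho1=e.1\lambda,\tag{4.3}$$
$$m1.1e=1\lambda.t'1,\qquad 1p.m1.1e=1p.t'.1\rho .\tag{4.4}$$

*Proof.* Write $\kappa=\gamma.e$, where $\gamma$ is $j1$ or $1j$. By (W4), $m_2*\kappa1=\gamma1*(d\boxtimes m)$. So (3.5) gives
$$m_2*\kappa1*1e=(m_2*\kappa1)[e']=m_2*e*\kappa1 .$$
Cancelling $m_2$ proves the first equation of (4.1). The second follows in the same way from $m_2*1\kappa=1\gamma*(m\boxtimes d)$.

The equation $\lambda.t=m$ follows from $e.t=t$. Applying $j11$ and $1j1$ to $e1.1t=1t.e1$ gives the next two equalities in (4.2). The last is naturality of $s$ for the module map $m:AA\to A$, using (3.3).

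Next, (4.1) and (4.2) give
$$e1.1e.11m=(e.1\rho)1.11t=(1\rho.e1)1.11t=1\rho1.11t.e11=1e.e1.11m .$$
Cancel $11m$ to get the first equation of (4.3). Applying $1j1$ to it gives $\rho1.1e=1\lambda.e1$, which is the second by (4.1).

Take $U=V=W=A$ in the second equation of (3.4), and compose on the left with $m\boxtimes1\boxtimes1$. This gives $m_3[1e.t'1]=m_3[t'1.1e]$. Right non-degeneracy of $m_3$ yields $1e.t'1=t'1.1e$. Applying $1j1$ and $11j$ gives
$$1\lambda.t'1=m1.1e,\qquad 1\rho.t'1=t'.1\rho .$$
Since $p.\lambda=p.\rho$, equations (4.4) follow. ∎

### Proof of Theorem A(a)

Put $e_3=e1.1e$. By (4.1) and (4.3),
$$e.\lambda1=j11.e_3,\qquad e.\rho1=e.1\lambda=1j1.e_3,\qquad e.1\rho=11j.e_3 .$$
Applying $j1$ and $1j$ gives
$$\lambda.\lambda1=\lambda.\rho1=\lambda.1\lambda,\qquad \rho.\rho1=\rho.1\lambda=\rho.1\rho,\qquad \rho.\lambda1=\lambda.1\rho .\tag{4.5}$$
These are the axioms of a dialgebra in the sense of Loday.

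Since tensoring preserves the coequalizer $p$, there are morphisms
$$n:LA\to A,\qquad \bar n:AL\to A,\qquad\mu:LL\to L,\qquad\varepsilon:L\to I$$
with
$$n.p1=\lambda,\qquad\bar n.1p=\rho,\qquad\mu.pp=p.\lambda=p.\rho,\qquad\varepsilon.p=j .$$
By (4.5), $\mu$ is associative and $n$ is an associative action. Since $\lambda.t=m$, the morphism $\lambda$ is dominant, and so $\mu$ is epic.

By (4.2),
$$1m.(p1.e)1=p1.\rho1.1t=p1.\lambda1.1t=p1.t.\lambda1 .$$
The multiplication is right non-degenerate with respect to $L$. Mirror descent along $\lambda$ therefore gives $\tau:A\to LA$ with
$$\tau.\lambda=p1.e,\qquad \tau.m=p1.t,\qquad \bar n1.1\tau=e .\tag{4.6}$$
The second equation follows from the first by composing with $t$. The third follows from (4.2) after composing with the cover $1m$.

Equations (4.1) and (4.3) give
$$p1.e.\lambda1=p1.\lambda1.1e=p1.\rho1.1e=p1.e.1\lambda .$$
Consequently,
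$$pp.e.1\rho=pp.1\rho.e1=pp.1\lambda.e1=pp.e.1\lambda=pp.e.\lambda1 .\tag{4.7}$$
Together with (4.5), this shows that
$$1p.\tau.\rho.\lambda1=1p.\tau.\lambda.1\rho=pp.e.\lambda1=1p.\tau.\lambda.\lambda1 .$$
Thus $1p.\tau$ coequalizes $\lambda$ and $\rho$. Define $\delta$ by $\delta.p=1p.\tau$. Then
$$\delta.p.m=pp.t,\qquad \delta.p.\lambda=\delta.\mu.pp=pp.e .$$

It remains to check the axioms. We have
$$\mu.pp.e=\varepsilon1.pp.e=p.\lambda,\qquad 1\varepsilon.pp.e=p.\rho=p.\lambda .$$
Cancelling $p.\lambda$ gives $\mu.\delta=1$ and both counit laws.

Using $\mu.p1=p.\bar n$, (4.6) and (4.7), we obtain
$$\mu1.1\delta.pp=pp.\bar n1.1\tau=pp.e,\qquad 1\mu.\delta1.pp.\lambda1=pp.1\lambda.e1=pp.e.\lambda1 .$$
Hence $\mu1.1\delta=\delta.\mu=1\mu.\delta1$. These identities imply
$$\delta1.\delta.\mu=1\mu1.\delta\delta=1\delta.\delta.\mu .$$
Since $\mu$ is epic, $\delta$ is coassociative. ∎

### The action on $L$

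By (W4) and $e.d=d$,
$$p.m.1\lambda=p.\lambda.d=p.\rho.d=p.m.1\rho .$$
So there is $\xi:AL\to L$ with $\xi.1p=p.m$. It is an associative action, and it is a cover by Lemma 2.1. Condition (N) therefore says exactly that $(L,\xi)$ is a module.

### Proof of Theorem A(c)

If $A$ is regular, then $e.t_4=t_4$ and $1j.t_4.c=m$, by Axiom III for $t_4$ and [1, (2.17)]. Thus $\rho.t_4.c=m$, so $\rho$ is dominant.

For the other assertion it suffices to show that $\rho$ is epic. Suppose $f,g:A\to Y$ satisfy $f.\rho=g.\rho$. Since $m.1\rho=\rho.d$, we get $f.m.1\bar n=g.m.1\bar n$. Since $t=e.t=\bar n1.1\tau.t$, it follows that
$$f1.m1.1t=g1.m1.1t .$$
By (W1), this reads $1m.(f1.t')1=1m.(g1.t')1$. Right non-degeneracy gives $f1.t'=g1.t'$. Applying $1j$ gives $f.m=g.m$, so $f=g$. ∎

## 5. Automatic non-degeneracy

Put $\beta=\varepsilon.\xi:AL\to I$, so that $\beta.1p=j.m$. For $f,g:X\to LY$ with $Y\in\mathcal Y$, write $f\approx_\nu g$ if $\nu1.1f=\nu1.1g$. Put $\tilde f=c.f:X\to YL$.

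**Lemma 5.1.** *The relations $\approx_\xi$, $\approx_\beta$ and $\approx_{\bar n}$ coincide. If they hold for $f,g$, then*
$$1n.\tilde f1=1n.\tilde g1,\qquad 1\mu.\tilde f1=1\mu.\tilde g1 .$$

*Proof.* Clearly $\approx_\xi$ implies $\approx_\beta$.

By (W4) and (3.1),
$$m*m*\rho=1j*m_2[t'],\qquad m*\lambda*(1\boxtimes m)=j1*m_2[t].$$
Cancelling $1p$ and $p1$, respectively, gives
$$m*m*\bar n=(m\boxtimes\beta)[t'],\qquad m*n*(1\boxtimes m)=(\beta\boxtimes m)[t].$$
Put $f_\beta=(\beta\boxtimes1)*f$. By (2.2), also $f_\beta=(1\boxtimes\beta)*\tilde f$. Therefore
$$\big((m*m)\boxtimes1\big)*(\bar n1.1f)=(m\boxtimes f_\beta)[t'],$$
$$(1\boxtimes m)*(1n.\tilde f1)*(1\boxtimes m)=(f_\beta\boxtimes m)[t].$$
Cancelling monic families and covers shows that $f_\beta$ determines both $\bar n1.1f$ and $1n.\tilde f1$. Since $p.n=\mu.1p$, it also determines $1\mu.\tilde f1$.

It remains to show that $\approx_{\bar n}$ implies $\approx_\xi$. The second equation of (W4) can be written as
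$$m.(1j.t)1=m.1\rho.1c=m.1\bar n.1c.1p1 .$$
Mirror descent gives $\sigma:AL\to A$ with $\sigma.1p=1j.t$ and $m.\sigma1=m.1\bar n.1c$. We have $p.\sigma=\xi$, because
$$p.1j.t=p.\rho.t=p.\lambda.t=p.m .$$
For $k=\sigma1.1f:AX\to AY$, naturality of the braiding gives
$$m1.1(\bar n1.1f).1c_{X,A}=m1.1c_{Y,A}.k1=c_{Y,A}.1m.(c_{Y,A}^{-1}.k)1 .$$
By right non-degeneracy of $m$, the morphism $\bar n1.1f$ determines $k$. Hence it determines $p1.k=\xi1.1f$. ∎

### Proof of Theorem A(b)

Assume (F), and let $f\approx_\xi g$. By Lemma 5.1, $f\approx_{\bar n}g$.

By (4.6), $\bar n1.1\delta.1p=1p.e$. So (4.4) gives
$$(m\boxtimes1)*(\bar n1.1\delta)=(1p.t')*\bar n,$$
where $1p.t'$ is regarded as a family $A\rightsquigarrow AL$. Put
$$F=\delta1.f,\qquad G=\delta1.g:\ X\to L(LY).$$
Since $m\boxtimes1_{LY}$ is monic, we get $F\approx_{\bar n}G$. Lemma 5.1, applied with $LY$ in place of $Y$, now gives $1\mu.\tilde F1=1\mu.\tilde G1$.

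Applying (F) to $\mu.c$, write $\mu=\mu'.h1$ with $\mu'$ right non-degenerate. Then $1h.\tilde F=1h.\tilde G$, or equivalently $h11.F=h11.G$. Since $\mu.\delta=1$,
$$f=\mu1.F=\mu'1.h11.F=\mu'1.h11.G=g .$$
This proves (N).

Lemma 5.1 also shows that (H3) implies (N). Conversely, let $A$ be regular and assume (N). Then $\beta$ is left non-degenerate by Lemma 5.1. In [1, (3.6)] there is a morphism $n_2:AL\to A$ with $n_2.1p=j1.t_4.c$, and its left non-degeneracy is noted there to be equivalent to (H3). Since $j.n_2=\beta$, condition (H3) holds. ∎

**Lemma 5.2.** *Condition (F) holds in each of the following cases.*

1. *$\mathsf C$ is closed and the canonical map $[Z,W]Y\to[Z,WY]$ is monic for all $Z,W$ and all $Y\in\mathcal Y$. This is one of the two properties defining the class in [1, §6.2].*
2. *$\mathsf C$ is the category of Hilbert spaces and bounded maps, and $\mathcal Y$ contains all objects.*

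*Proof.* (1) Factor $\nu$ through the evaluation $\mathrm{ev}:Z[Z,W]\to W$. The transpose of $\mathrm{ev}1.1g$ is $g$ followed by the canonical monomorphism. So $\mathrm{ev}$ is left non-degenerate.

(2) Let $N=\{v:\nu(z\otimes v)=0\text{ for all }z\}$, a closed subspace of $V$. Let $h$ be the projection onto $N^\perp$, and let $\nu'$ be the restriction of $\nu$. Then $\nu=\nu'.1h$.

Suppose $\zeta\in N^\perp\hat\otimes Y$ satisfies $(\nu'\otimes1)(z\otimes\zeta)=0$ for every $z$. For every bounded functional $\varphi$ on $Y$, the vector $(1\otimes\varphi)\zeta$ lies in $N\cap N^\perp$. Hence $\zeta=0$. ∎

## 6. Proof of Theorem A(d)

### The product

Split $s_{V,W}=\iota.\pi$ through an object $V\circ W\in\mathcal Y$. By (3.2), $\bar b=\pi*b*\iota$ is an associative action, with
$$\iota*\bar b=b*\iota,\qquad \bar b*\pi=\pi*b .$$
Equations (3.1) and (3.2) also give
$$b*a=a[e.d]=a[\iota_e.\hat d],\qquad a*b=a[e'.d']=a[\iota_{e'}.\hat d'].$$

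The morphism $(\pi*a[\iota_e])[\pi_e]=\pi*a$ is a cover. So $\pi*a[\iota_e]$ is a cover by Lemma 2.1. By (D), so is
$$\bar b*\pi*a=(\pi*a[\iota_e])[\hat d].$$
Lemma 2.1 now shows that $\bar b$ is a cover.

For non-degeneracy, let $f:X\to(V\circ W)Y$ with $Y\in\mathcal Y$. Composing with $(a*\iota)\boxtimes1$ shows that $(\bar b\boxtimes1)*f$ determines
$$\big((a[\iota_{e'}.\hat d']*\iota)\boxtimes1\big)*f .$$
Cancel the epimorphism $\hat d'1_X$ and precompose with $\pi_{e'}1_X$. Since $a[e']*\iota=a*\iota$, we obtain $\big((a*\iota)\boxtimes1\big)*f$. This determines $f$, because $a$ is non-degenerate and $\iota$ is split monic.

Thus $V\circ W$ is a module. Naturality of $s$ and $b$ makes $\circ$ a bifunctor.

### Associativity

Equations (3.1) and (3.4) give
$$\iota1.s_{U\circ V,W}=1s.\iota1,\qquad 1\iota.s_{U,V\circ W}=s1.1\iota .\tag{6.1}$$
Indeed, after composition with the cover $\bar b\boxtimes w$, both sides of the first equation become $(b\boxtimes w)[e]*\iota1$. For the second, use $u\boxtimes\bar b$.

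By (4.3), $s1$ and $1s$ commute after composition with the cover $a_3$, so they commute. Define
$$\iota_l=\iota1.\iota,\quad \pi_l=\pi.\pi1,\qquad \iota_r=1\iota.\iota,\quad\pi_r=\pi.1\pi .$$
By (6.1), these split the same idempotent $s1.1s$ through $(U\circ V)\circ W$ and $U\circ(V\circ W)$. Hence $\alpha=\pi_r.\iota_l$ is a natural isomorphism in $\mathsf C$ with $\iota_r.\alpha=\iota_l$.

Transport the two actions to $UVW$ along these splittings. This gives the families
$$B_l=\iota1*b_{U\circ V,W}*\pi1,\qquad B_r=1\iota*b_{U,V\circ W}*1\pi .$$
By (3.1) and $\iota*\bar b*\pi=b$,
$$B_l*(1\boxtimes1\boxtimes w)=(b\boxtimes w)[t],\qquad (u\boxtimes1\boxtimes1)*B_r=(u\boxtimes b)[t'].$$
Thus $(u\boxtimes1\boxtimes1)*B*(1\boxtimes1\boxtimes w)$ equals $a_3[t'1.1t]$ for $B=B_l$, and equals $a_3[1t.t'1]$ for $B=B_r$. These agree by (W1). Hence $B_l=B_r$, so $\alpha$ is a module map.

The pentagon commutes because all its arrows are compatible with the split embeddings into the fourfold tensor product.

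### The unit

By (N), $L$ is a module, and $p$ is a module map. Define morphisms of $\mathsf C$, natural in the module $V$, by
$$l_V=\varepsilon1.\iota:L\circ V\to V,\qquad r_V=1\varepsilon.\iota:V\circ L\to V .$$

First take $V=A$. Naturality in $p$ and (W4) give
$$\varepsilon1*b_{L,A}=m*\varepsilon1*s_{L,A},\qquad 1\varepsilon*b_{A,L}=m*1\varepsilon*s_{A,L}.$$
So $l_A$ and $r_A$ are module maps. They are epic because
$$l_A.\pi.p1=\lambda,\qquad r_A.\pi.1p=\rho .\tag{6.2}$$
By (4.4), (R) and descent, there is $\bar\tau:A\to AL$ with $\bar\tau.\rho=1p.e$. Also $p1.e=\iota.\pi.p1$ and $1p.e=\iota.\pi.1p$. Hence (4.6) and (6.2) give
$$\tau.l_A=\iota,\qquad \bar\tau.r_A=\iota .$$
Thus $l_A$ and $r_A$ are split monic, and so invertible.

Now let $(\Phi,k)$ be either $(L\circ-,\,l)$ or $(-\circ L,\,r)$. For $Y\in\mathcal Y$, the braiding $AY\to YA$ is a module isomorphism by (2.2). It follows from (3.3) that $k_{AY}$ is a module isomorphism.

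For any module $V$, the morphisms $v:AV\to V$ and $m1,1v:AAV\to AV$ are module maps, where $A$ acts on the first tensor factor. Consider the module map
$$\varphi=\Phi(v).k_{AV}^{-1}:AV\to\Phi(V).$$
Naturality of $k$ and associativity of $v$ give $\varphi.m1=\varphi.1v$. If $\bar b$ is the action of $\Phi(V)$, then
$$\bar b.1\varphi=\varphi.m1=\varphi.1v .$$
Descent gives $\varphi=\varphi'.v$. We have
$$k_V.\varphi'.v=v,\qquad \varphi'.k_V.\Phi(v)=\Phi(v).$$
The morphism $\Phi(v)$ is dominant, since $\Phi(v).\pi$ equals $\pi.1v$ or $\pi.v1$. Hence $\varphi'$ is inverse to $k_V$. Dominance also shows that $k_V$ is a module map, because $k_V.\Phi(v)=v.k_{AV}$ is one.

After composition with $\iota$, both sides of the triangle axiom equal $1\varepsilon1.\iota_l$. The modules therefore form a monoidal category.

### The functor to bicomodules

By construction, $(\iota,\varepsilon)$ makes the forgetful functor to $\mathsf C$ opmonoidal. It therefore sends the unit to a comonoid, and every module naturally to a bicomodule over it, with coactions
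$$\tau_V=\iota.l_V^{-1},\qquad \bar\tau_V=\iota.r_V^{-1}.$$
Each $\iota:V\circ W\to VW$ respects the outer coactions. Since $\tau_A=\tau$, naturality gives $\tau_L.p=1p.\tau=\delta.p$. So the comonoid is $(L,\delta,\varepsilon)$.

We have $\varepsilon\varepsilon.s_{L,L}=\varepsilon.\mu$, since both become $jj.e$ after composition with $pp$. Naturality of $s$ and (6.1) give
$$s_{V,W}.r_Vl_W=r_Vl_W.s_{V\circ L,L\circ W}=1\varepsilon\varepsilon1.1s_{L,L}1.\iota\iota .$$
Therefore
$$s_{V,W}=1(\varepsilon.\mu)1.\bar\tau_V\tau_W .$$
This is the idempotent whose splitting defines the tensor product of $L$-bicomodules [1, (4.1)]. Choose the same splittings in both categories. The constraints are then given by the same formulas $\alpha,l,r$, so the functor is strict monoidal. ∎

**Remark.** Conditions (N), (R) and the first half of (D) are necessary for this monoidal structure to exist. The unit must be a module. If $r_A$ is invertible, then $\rho$ is a cover by (6.2). If $A\circ A$ is a module, then $\hat d=\bar b.1\pi$ is a cover. We do not know whether (R) is automatic in every category.

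## 7. Proof of Theorem B

Let $\mathcal Y$ consist of all vector spaces. By [3, Definition 1.1 and Theorem 1.2], a weak multiplier bialgebra satisfies (W1)–(W3), (D), the first equation of (W4), and
$$(j\otimes\mathrm{id})\big((y\otimes b)\Delta(x)\big)=\big((j\otimes\mathrm{id})((y\otimes b)E)\big)x .\tag{7.1}$$
By [2, Proposition 2.6], it also satisfies the second equation of (W4), which is the mirror of (7.1). Theorem A and Lemma 5.2 now give (N), (R), and the assertions about $L$ and left modules.

Define $\Pi(y)x=(j\otimes\mathrm{id})t'(y\otimes x)$. By (7.1), $\Pi(y)$ is a multiplier of $A$; it is called $\overline\sqcap^L(y)$ in [2]. From (4.6) and (W1) we obtain
$$(\beta\otimes\mathrm{id})(y\otimes\tau(x))=\Pi(y)x ,\tag{7.2}$$
first when $x$ is a product and then for all $x$ by linearity.

Suppose a linear functional $\omega$ vanishes on $\Pi(A)A$. By (7.2),
$$\beta\big(y\otimes(\mathrm{id}\otimes\omega)\tau(x)\big)=0\qquad\text{for all }x,y.$$
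Condition (N) and Lemma 5.1 give $(\mathrm{id}\otimes\omega)\tau(x)=0$. Since $\varepsilon1.\tau=1$ by (4.6), we get $\omega=0$. Thus $\Pi(A)A$ spans $A$, which says that $j1.t'$ is surjective.

To pass to the other side we need the mirror of the first equation of (W4):
$$(\mathrm{id}\otimes j)\big((a\otimes b)\Delta(x)\big)=\big((\mathrm{id}\otimes j)((a\otimes b)E)\big)x .\tag{7.3}$$
In [2, Proposition 2.7] this is obtained for regular $A$. We prove it in general.

By the preceding surjectivity, we may assume $b=\Pi(y)b'$. For $v\in A$, put
$$w(v)=(j\otimes\mathrm{id})\big(t'(y\otimes b')(v\otimes1)\big)\in A .$$
The counit law gives $j(w(v))=j(yb'v)=j(bv)$.

For $z\in A$, let $\eta=\Delta(b')(v\otimes z)$. Since $E\eta=\eta$, equation (4.6) gives $(p\otimes\mathrm{id})\eta=\tau(\lambda(\eta))$. By (7.2) and (W4),
$$w(v)z=(j\otimes\mathrm{id})\big((y\otimes1)\eta\big)=\Pi(y)\lambda(\eta)=b\,\lambda(v\otimes z).$$
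Write $t'(a\otimes x)=\sum_i u_i\otimes v_i$. The first equation of (4.4) now gives
$$\sum_i u_i\otimes w(v_i)z=(a\otimes b)E(x\otimes z)\qquad\text{for all }z.$$
Cancel $z$ by non-degeneracy and apply $\mathrm{id}\otimes j$. Since $j(w(v_i))=j(bv_i)$, the result is (7.3).

The other axioms of a weak multiplier bialgebra are mirror symmetric. So $A^{\mathrm{op},\mathrm{cop}}$ is again a weak multiplier bialgebra. Applying the results above to it proves that $1j.t$ is surjective and gives the assertion about right modules. ∎

## 8. Two examples

### Example 8.1: (H3) can fail

We use idempotent ideals, as in Quillen's theory of non-unital rings [9]. Let $R$ be the domain generated over $\mathbb Q$ by $z/x$, $z/y$, and all $x^r,y^r$ with $r\in\mathbb Q_{>0}$, where $x,y,z$ are indeterminates. Let $K$ be its fraction field. The ideals
$$J_1=\bigcup_{r>0}x^rR,\qquad J_2=\bigcup_{r>0}y^rR,\qquad J=J_1J_2=\bigcup_{r>0}(xy)^rR$$
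are flat and idempotent. We have $z\in J_1\cap J_2$. However, $z\notin J$, because a monomial of $R$ of degree one in $z$ has a non-negative exponent of $x$ or of $y$.

Let $S=\{1,g,h,gh\}$ be the commutative monoid with $g^2=g$ and $h^2=h$. Inside the monoid bialgebra $KS$, put
$$A=J\cdot1\oplus J_1g\oplus J_2h\oplus J\,gh .$$
The coefficient ideals of any two distinct elements of $S$ have product $J$. Thus $A$ is a flat idempotent $R$-algebra, and $\Delta(A)\subseteq A\otimes_RA$.

The structure maps of $KS$ restrict to $A$. They satisfy all the identities of a regular weak multiplier bimonoid in $R$-modules, with $e=e'=1$. The maps $d,d'$ are surjective: use the component of $s$ to reach the summand at $s\otimes s$, and the component of $1$ for all other summands.

Let $\mathcal Y$ consist of the modules $Y$ for which $J_1\otimes Y$ and $J_2\otimes Y$ are flat. It contains $R$ and $A$ and is closed under retracts. It is closed under tensor products because $J_i\otimes J_i\cong J_i$. For $Y\in\mathcal Y$, the module $A\otimes Y$ is flat, hence torsion-free. Since $A$ contains a nonzero scalar, $m$ is non-degenerate.

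Here $L=A/\langle j(a)b-j(b)a\rangle$. The map
$$J_1\otimes J_1\to J_1\otimes L,\qquad u\otimes v\mapsto u\otimes p(vg),$$
is surjective, because $J_1^2=J_1$ and $v\,p(a)=p(j(a)vg)$. Its composite with $1\otimes\varepsilon$ is the multiplication isomorphism onto $J_1$. Hence $J_1\otimes L\cong J_1$. The same argument applies to $J_2$, so $L\in\mathcal Y$.

The coefficient of $g$ modulo $J$ vanishes on the relations defining $L$. Hence $w=zg-zh$ has $p(w)\ne0$. But
$$n(p(w)\otimes a)=j(w)a=0\qquad\text{for all }a.$$
Thus (H3) and (N) fail, although every other hypothesis of [1, Theorem 4.12] holds. Theorem A(a) applies to this example, whereas [1, Theorem 3.4] does not.

### Example 8.2: a non-regular weak multiplier bialgebra

This construction is a non-unital relative of the weak Hopf algebras of vacant double groupoids [10]. Write composition of arrows in diagrammatic order as $u;v$.

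Let $\mathcal X$ be the category with objects $0,1,2$ generated by $y_i:0\to1$ and $z_i:1\to2$ for $i\in\mathbb N$. The only relations say that all composites $y_i;z_i$ equal one arrow $x$. Let $\mathcal O$ be the quotient identifying all arrows $0\to2$, and let $f_+:\mathcal X\to\mathcal O$ be the quotient functor.

Choose a surjection $\phi:\mathbb N\to\mathbb N$ with $\phi^{-1}(0)$ infinite. Define $f_-:\mathcal X\to\mathcal O$ by $y_i\mapsto y_{\phi(i)}$ and $z_i\mapsto z_i$.

For $a\in\mathbb Q$, take disjoint categories $\mathcal C_a$, with $\mathcal C_0=\mathcal O$ and the others copies of $\mathcal X$. For $a<b$, define $\mathcal C_{a,b}$ with functors $\partial_0$ to $\mathcal C_a$ and $\partial_1$ to $\mathcal C_b$ as follows.

- If $a<0<b$, take the pullback of $f_-$ and $f_+$, with its two projections.
- Otherwise take $\mathcal X$. Both functors are identities, except that $\partial_0=f_+$ if $a=0$, and $\partial_1=f_-$ if $b=0$.

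These categories have two properties.

1. The functors $\partial_i$ are the identity on objects and surjective on arrows. Moreover, $\mathcal C_{a,c}=\mathcal C_{a,b}\times_{\mathcal C_b}\mathcal C_{b,c}$ for $a<b<c$.
2. A factorization $w=w_1;w_2$ of a given arrow is determined by $\partial_1w_2$, and also by $\partial_0w_1$.

Property 2 holds because $f_-$ is injective on the $z_i$ and $f_+$ is injective on the $y_i$. In the pullback, apply this to one component and then to the other.

Over any field, let $A$ have as basis the disjoint union of the arrows of all $\mathcal C_{a,b}$. Set $uv=(u,v)$ if $\partial_1u=\partial_0v$, and $uv=0$ otherwise. By property 1 and the density of $\mathbb Q$, this algebra is associative, idempotent and non-degenerate. Define
$$\Delta(w)=\sum_{w=w_1;w_2}w_1\otimes w_2 .$$
Let $j$ be $1$ on identity arrows and $0$ on the other arrows. Let $E(u\otimes v)$ be $u\otimes v$ if $\partial_0u;\partial_0v$ is defined, and $0$ otherwise. Define $(u\otimes v)E$ in the same way using $\partial_1$.

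We check the axioms.

- By property 2, $\Delta(w)$ is a multiplier, and $t,t'$ take values in $A\otimes A$.
- Factorizations in a pullback are matching pairs of factorizations, so $\Delta$ is multiplicative. The category axioms give coassociativity and the counit laws.
- Axioms (W2) and (W3) hold because $w_1,w_2$ are composable, $w_1$ has the source of $w$, and $w_2$ has its target.
- A nonzero product $uv$ is an identity arrow exactly when both factors are. So only a factorization with an identity factor contributes to the left sides of (W4) and (7.1), and its term is the right side.
- For (D), suppose $E(u\otimes v)=u\otimes v$. Write $u=u'u''$ and $v=v'v''$ with $u',v'$ over the same short initial interval. Property 2 gives $\Delta(u';v')(u''\otimes v'')=u\otimes v$. The mirror argument treats $d'$.

Thus $A$ is a weak multiplier bialgebra. For $x\in\mathcal C_{-1,0}$ and $y_0\in\mathcal C_{0,1}$,
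$$\Delta(x)(y_0\otimes1)=\sum_{\phi(i)=0}(y_i,y_0)\otimes z_i .$$
This multiplier has nonzero product with $1\otimes z_i$, where $z_i\in\mathcal C_{0,1}$, for infinitely many $i$. No element of $A\otimes A$ has that property. Hence $A$ is not regular. Theorem B applies to it, whereas the structure theorems of [1, 2] do not.

## References

1. G. Böhm, J. Gómez-Torrecillas, S. Lack, *Weak multiplier bimonoids*, Appl. Categ. Structures 26 (2018). Numbering follows arXiv:1603.05702 (March 2016).
2. G. Böhm, J. Gómez-Torrecillas, E. López-Centella, *Weak multiplier bialgebras*, Trans. Amer. Math. Soc. 367 (2015), 8681–8721; arXiv:1306.1466.
3. G. Böhm, *Comodules over weak multiplier bialgebras*, Int. J. Math. 25 (2014), 1450037; arXiv:1311.2730.
4. B.-J. Kahng, A. Van Daele, *The Larson–Sweedler theorem for weak multiplier Hopf algebras*, arXiv:1406.0299.
5. A. Van Daele, S. Wang, *Weak multiplier Hopf algebras II. The source and target algebras*, arXiv:1403.7906.
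6. A. Van Daele, *Reflections on the Larson–Sweedler theorem for (weak) multiplier Hopf algebras*, arXiv:2404.15046.
7. K. Janssen, J. Vercruysse, *Multiplier Hopf and bi-algebras*, J. Algebra Appl. 9 (2010), 275–303.
8. K. Szlachányi, *Adjointable monoidal functors and quantum groupoids*, in *Hopf Algebras in Noncommutative Geometry and Physics*, Dekker, 2005.
9. D. Quillen, *Module theory over nonunital rings*, unpublished notes, 1997.
10. N. Andruskiewitsch, S. Natale, *Double categories and quantum groupoids*, Publ. Mat. Urug. 10 (2005).
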